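\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\SA}{\mathcal{A}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SH}{\mathcal{H}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SP}{\mathcal{P}}
\newcommand{\SU}{\mathcal{U}}
\newcommand{\SV}{\mathcal{V}}
\newcommand{\SW}{\mathcal{W}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pdeg}{\operatorname{pardeg}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

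\title[Isomorphisms between moduli of parabolic bundles]{Isomorphisms between moduli spaces of parabolic vector bundles with fixed degree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Alfaya's classification of the isomorphisms and $3$-birational maps between moduli spaces of full flag parabolic bundles with fixed degree. The original proof rests on the corresponding theorem of Alfaya and G\'omez for fixed determinant. Ours starts from the classification for ordinary vector bundles, and reads the parabolic structure off the cone of effective divisors. It applies to all $2$-birational maps and lowers the bound on the genus from $6$ to $4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective curve. Kouvidakis and Pantev \cite{KP95} showed that the automorphisms of the moduli space of vector bundles on $X$ with fixed determinant come from pullback, tensorization and dualization. They also found that, when only the degree is fixed, there are further automorphisms coming from the Jacobian $J(X)$. The fixed determinant theorem was reproved in \cite{HR04,BGM13} and extended to isomorphisms between different moduli spaces in \cite{AB21}.

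For bundles with full flags over a finite set $D\subset X$, Hecke transformations have to be added to the list. Alfaya and G\'omez \cite{AG21} classified the isomorphisms and $3$-birational maps in the fixed determinant case, through a long analysis of the parabolic Hitchin system. Here a map is \emph{$k$-birational} if it is an isomorphism between open subsets whose complements have codimension at least $k$. Alfaya \cite{Alf22} then deduced the classification for the moduli spaces $\SM(X,D,r,\alpha,d)$ of rank $r$, weights $\alpha$ and fixed degree $d$. In this setting each automorphism $\rho$ of $J(X)$ fixing the $r$-torsion points, together with a choice of $\xi\in\Pic^d(X)$, gives an additional automorphism $\SA^\xi_\rho$ (see Section \ref{section:Jacobian}).

The purpose of this paper is to give a simpler proof of that classification, in the following form. As in \cite{AG21,Alf22}, ranks are understood to be at least $2$ and the sets of marked points to be nonempty.

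\begin{theorem}
\label{thm:main}
Let $(X,D)$ and $(X',D')$ be marked smooth complex projective curves of genus at least $4$, with generic full flag weights $\alpha$ and $\alpha'$. Let
$$\Phi:\SM(X,D,r,\alpha,d)\dashrightarrow\SM(X',D',r',\alpha',d')$$
be a $2$-birational map and fix $\xi\in\Pic^d(X)$. Then $r=r'$ and there are
\begin{itemize}
\item an isomorphism $\sigma:X\to X'$ with $\sigma(D)=D'$,
\item a basic transformation $T$ (Definition \ref{def:basic}) taking degree $d$ to degree $d'$, which involves no dualization if $r=2$, and
\item an automorphism $\rho$ of $J(X)$ fixing $J(X)[r]$ pointwise,
\end{itemize}
such that
$$\sigma^*\Phi(\bE)\cong T(\SA^\xi_\rho(\bE))$$
for every parabolic bundle $\bE$ at which $\Phi$ is defined. If $\Phi$ is an isomorphism, then $T$ is a bijection from the $\alpha$-stable bundles of degree $d$ onto the $\sigma^*\alpha'$-stable bundles of degree $d'$.
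\end{theorem}

The last assertion says that $T$ carries the stability chamber of $\alpha$ to that of $\sigma^*\alpha'$. The main theorem of \cite{Alf22} is the case in which the genera are at least $6$ and $\Phi$ is $3$-birational. The Torelli theorem of that paper also follows (Corollary \ref{cor:Torelli}).

The proof has three steps. The flags of $\bE$ define $r^{|D|}$ subsheaves $E_H$ of the underlying bundle $E$, hence as many rational maps $\pi_H:\bE\mapsto E_H$ to moduli spaces of vector bundles. First, for fixed determinant these maps correspond to the extremal rays of the effective cone. So $\Phi$ permutes them, and the theorem for ordinary bundles lets us assume that $\Phi$ preserves $E$. Second, $E_H$ is the intersection of the bundles $E$ along a fibre of $\pi_H$, so $\Phi$ then preserves the flags too. Third, when the determinant varies, what is left of $\Phi$ is tensorization by a rational map to $J(X)$, and such a map is an affine function of the determinant.

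We assume no result of \cite{AG21} or \cite{Alf22}. The only classification theorem we quote is the one for ordinary bundles with fixed determinant (Theorem \ref{thm:vb}), which involves neither flags nor automorphisms of the Jacobian. The first two steps replace the parabolic classification of \cite{AG21}. The third, which is independent of them, replaces the study of the images of Jacobian orbits in \cite[\S6]{Alf22}.

Several ingredients have precedents. The maps $\pi_H$ generalize the Hecke correspondence of Narasimhan and Ramanan \cite{NR75}. Effective cones of parabolic moduli spaces were related to the weights by Moon and Yoo \cite{MY} and by Lee and Moon \cite[\S3]{LM}. Lemma \ref{lemma:cone} is the full flag form of their description, and we include a direct proof. Cones of divisors and curves were used to compute automorphisms in genus $0$ and $1$ in \cite{AFKM,AKL}, and a reduction to \cite{KP95} through a forgetful map was carried out for framed bundles in \cite{AB21}. From \cite{Alf22} we keep two ideas: recovering the determinant from the rationality of its fibres, and extending the final formula by Hartogs' theorem.

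Section \ref{section:moduli} fixes the notation and states the results we quote. Section \ref{section:basic} introduces the basic transformations and an open set on which they all act. The first two steps are carried out in Section \ref{section:Torelli} and the third in Section \ref{section:Jacobian}. Theorem \ref{thm:main} is deduced in Section \ref{section:proof}.

\section{Moduli spaces of bundles and of parabolic bundles}
\label{section:moduli}

Throughout, $X$ has genus $g\ge4$, and $p:X\times S\to S$ denotes the projection. An open subset is \emph{big} if its complement has codimension at least $2$. A big open subset meets the general fibre of a dominant morphism in a big open subset.

A quasiparabolic bundle $\bE=(E,E_\bullet)$ is a rank $r$ bundle $E$ with a full flag
$$E|_x=E_{x,1}\supsetneq\cdots\supsetneq E_{x,r+1}=0$$
at each $x\in D$. Given weights $0\le\alpha_1(x)<\dots<\alpha_r(x)<1$, the weights of a subbundle $F\subset E$ are the $\alpha_i(x)$ for which $F|_x\cap E_{x,i}\ne F|_x\cap E_{x,i+1}$. Adding their sum to $\deg F$ gives $\pdeg F$, and $\alpha$-stability is defined by the slope $\pdeg/\rk$. For generic $\alpha$, semistability implies stability, and the moduli space $\SM=\SM(X,D,r,\alpha,d)$ is a smooth irreducible projective variety with a universal family \cite[Proposition 3.2]{BY99}. The map $\det:\SM\to\Pic^d(X)$ is smooth and surjective, and its fibres $\SM_\xi$ are rational varieties \cite[Theorem 6.1]{BY99}. Primes will denote the objects attached to $(X',D',r',\alpha',d')$.

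Let $\SN(X,r,\xi)$ be the moduli space of semistable vector bundles of rank $r$ and determinant $\xi$. It is a normal projective variety whose stable locus is big. By \cite[Th\'eor\`emes A and B]{DN89}, it is locally factorial and its rational Picard group is spanned by an ample class $\theta$. The pullback of $\theta$ to the base of a family $\SE$ on $X\times S$ is
\begin{equation}
\label{eq:theta}
\frac{\chi}{r}\,[\det\SE|_{\{y\}\times S}]-[\det Rp_*\SE]\in\Pic(S)_\QQ,
\end{equation}
where $\chi=\deg\xi+r(1-g)$ and $y\in X$ is any point.

The next theorem is due to Kouvidakis and Pantev in the case of automorphisms. The version we need is proved in \cite{AB21} by the method of \cite{BGM13}, with some lemmas on the Hitchin base adapted from \cite{AG21}. For $s=\pm1$, the symbol $F^s$ stands for $F$ or $F^\vee$.

\begin{theorem}[{\cite[Theorem 2.11 and Lemma 2.1]{AB21}}]
\label{thm:vb}
Suppose that $X$ and $X'$ have genus at least $4$ and $r,r'\ge2$. If $\psi:\SN(X,r,\xi)\to\SN(X',r',\xi')$ is an isomorphism, then $r=r'$ and there are an isomorphism $\sigma:X\to X'$, a line bundle $L$ on $X$ and $s=\pm1$ such that $\sigma^*\psi(F)=(F\otimes L)^s$ for all $F$. If $r=2$, one can take $s=1$.
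\end{theorem}

We also use the following standard fact.

\begin{lemma}
\label{lemma:families}
If two families $\SE,\SE'$ of stable vector bundles parametrized by a variety $S$ are pointwise isomorphic, then $\SE'\cong\SE\otimes p^*A$ for a line bundle $A$ on $S$.
\end{lemma}

\begin{proof}
Stable bundles are simple. By Grauert's theorem $A=p_*\mathcal{H}om(\SE,\SE')$ is a line bundle and the evaluation map $\SE\otimes p^*A\to\SE'$ is an isomorphism.
\end{proof}

\section{Basic transformations and an invariant open set}
\label{section:basic}

Let $I$ be the set of divisors $H=\sum_{x\in D}h_xx$ with $0\le h_x<r$. For $H\in I$ put
$$E_H=\ker\Big(E\longrightarrow\bigoplus_{x\in D}E|_x/E_{x,h_x+1}\Big),$$
so that $E_0=E$ and $\det E_H=(\det E)(-H)$. These subsheaves determine the flags. We extend the notation to all divisors supported on $D$ by the rule $E_{H+rx}=E_H(-x)$. Hecke transformations, tensorization and dualization are then given by
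\begin{equation}
\label{eq:operations}
(\SH_H\bE)_K=E_{H+K},\qquad(\bE\otimes L)_K=E_K\otimes L,\qquad(\bE^\vee)_K=(E_{-K})^\vee.
\end{equation}
They are invertible operations on families of quasiparabolic bundles.

\begin{definition}
\label{def:basic}
A basic transformation is an operation $T(\bE)=(\SH_H\bE\otimes L)^s$, where $H\in I$, $L\in\Pic(X)$ and $s=\pm1$. It takes degree $d$ to degree $T(d)=s(d-\deg H+r\deg L)$.
\end{definition}

Unlike \cite{AG21,Alf22}, we write pullbacks separately from $T$.

Let $\SP_H$ be the moduli space of quasiparabolic bundles of degree $d$ for which $E_H$ is stable. Through $\SH_H$, a point of $\SP_H$ is a stable bundle $F$ with a full flag at each point of $D$. Hence $\bE\mapsto E_H$ makes $\SP_H$ an \'etale locally trivial bundle over the moduli space of stable vector bundles, with fibre
$$\Fl(F)=\prod_{x\in D}\Fl(F|_x).$$
Let $\SW=\SW(d)$ be the locus where $E_H$ is stable for every $H\in I$. By \eqref{eq:operations}, each basic transformation gives an isomorphism $\SW(d)\to\SW(T(d))$.

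\begin{lemma}
\label{lemma:W}
The locus $\SW$ is an open subset of $\SM$, whatever the generic weights are, and of each $\SP_H$. Its complement in each of them has codimension at least $3$. The same holds for the fibres $\SW_\xi$, $\SM_\xi$ and $\SP_{H,\xi}$ of the determinant.
\end{lemma}

\begin{proof}
For $0<t<1$ let $H(t)=\sum_{x\in D}\#\{i:\alpha_i(x)<t\}\,x$. If $F\subset E$ is a subbundle, the colength of $F\cap E_{H(t)}$ in $F$ is the number of weights of $F$ smaller than $t$. This gives the familiar formula (cf.\ \cite{MY92})
$$\frac{\pdeg F}{\rk F}=|D|+\int_0^1\frac{\deg(F\cap E_{H(t)})}{\rk F}\,dt,$$
which shows that every point of $\SW$ is $\alpha$-stable.

In the stack of vector bundles, those having a subbundle and quotient of ranks $r_1,r_2$ and slopes $\mu_1\ge\mu_2$ have codimension at least $r_1r_2(g-1+\mu_1-\mu_2)\ge3$, by the usual Riemann--Roch count of extensions. The stack of quasiparabolic bundles of degree $d$ is smooth and irreducible, and each map $\bE\mapsto E_H$ is a fibration in products of flag varieties. So the locus in this stack where some $E_H$ is not stable is closed of codimension at least $3$. The bound passes to $\SM$ and $\SP_H$, over which the corresponding open substacks are $\mathbb{G}_m$-gerbes. It passes to the fibres of the determinant because $J(X)$ permutes them transitively and preserves $\SW$.
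\end{proof}

\section{A Torelli type theorem with fixed determinant}
\label{section:Torelli}

Fix $\xi\in\Pic^d(X)$. For $H\in I$ let $\SN_H=\SN(X,r,\xi(-H))$, let $\pi_H:\SW_\xi\to\SN_H$ be the map $\bE\mapsto E_H$, and put $\theta_H=\pi_H^*\theta$.

\begin{lemma}
\label{lemma:cone}
The classes $\theta_H$, $H\in I$, span distinct rays, and these are exactly the extremal rays of the cone of effective classes in $\Pic(\SW_\xi)_\QQ$.
\end{lemma}

\begin{proof}
Let $(\SE,\SE_\bullet)$ be a universal family over $\SW_\xi$, choose $y\notin D$, and put
$$\omega_{x,i}=[\det(\SE|_x/\SE_{x,i+1})]-\frac ir\,[\det\SE|_y],\qquad x\in D,\quad 0\le i<r.$$
Then $\omega_{x,0}=0$. Formula \eqref{eq:theta} and the exact sequence defining $\SE_H$ give
\begin{equation}
\label{eq:vertices}
\theta_H=\theta_0+\sum_{x\in D}\omega_{x,h_x}.
\end{equation}
By Lemma \ref{lemma:W}, divisors on $\SW_\xi$ are the same as divisors on the flag bundle $\SP_{0,\xi}$. On a general fibre $\Fl(E)$, the $\omega_{x,i}$ with $i>0$ restrict to the Pl\"ucker classes. These form a basis of the Picard group of the fibre and generate its effective cone. The rational Picard group of the base is spanned by $\theta$, so $\theta_0$ and the $\omega_{x,i}$ with $i>0$ form a basis of $\Pic(\SW_\xi)_\QQ$.

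By \eqref{eq:vertices}, the $\theta_H$ are therefore the vertices of a product of $|D|$ simplices, and the cone over it is
$$C=\Big\{\ell\theta_0+\sum_{x\in D,\ i>0}a_{x,i}\,\omega_{x,i}\ \Big|\ a_{x,i}\ge0,\ \ \sum_ia_{x,i}\le\ell\ \text{ for each }x\Big\}.$$
The classes in $C$ are effective, since the $\theta_H$ are. Conversely, restriction to a general fibre shows that an effective class satisfies $a_{x,i}\ge0$. These are the inequalities of all the facets of $C$ containing $\theta_0$. The isomorphism $\SH_H:\SW_\xi\to\SW_{\xi(-H)}$ pulls $\theta_K$ back to $\theta_{H+K}$, with indices read modulo $r$. So the same argument on $\SW_{\xi(-H)}$ gives the inequalities of the facets containing $\theta_H$. Every facet contains some $\theta_H$, so $C$ is the effective cone.
\end{proof}

\begin{corollary}
\label{cor:permutation}
Let $\Phi:\SU\to\SU'$ be an isomorphism between big open subsets of $\SW_\xi$ and $\SW'_{\xi'}$. There are a bijection $H\mapsto H'$ from $I$ to $I'$ and isomorphisms $\psi_H:\SN_H\to\SN'_{H'}$ such that $\pi'_{H'}\circ\Phi=\psi_H\circ\pi_H$.
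\end{corollary}

\begin{proof}
The map $\Phi$ identifies the two effective cones, so Lemma \ref{lemma:cone} gives a bijection for which $\Phi^*\theta'_{H'}$ is a positive multiple of $\theta_H$. Hence there are very ample line bundles $A$ on $\SN_H$ and $A'$ on $\SN'_{H'}$ with the same pullback $B$ to $\SU$. The set $\SU$ is big in a flag bundle over a big open subset of the normal variety $\SN_H$, and similarly for $\SU'$. Thus
$$H^0(\SN_H,A)=H^0(\SU,B)=H^0(\SN'_{H'},A').$$
So $\pi_H$ and $\pi'_{H'}\circ\Phi$ are both given by the complete linear system of $B$, and $\SN_H$ and $\SN'_{H'}$ are both the closure of its image.
\end{proof}

Next we show that a map which preserves the underlying bundle cannot move the flags.

\begin{lemma}
\label{lemma:flags}
In Corollary \ref{cor:permutation}, suppose that $(X,r,\xi)=(X',r',\xi')$ and $\pi'_0\circ\Phi=\pi_0$. Then $D=D'$ and $\Phi$ is the identity.
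\end{lemma}

\begin{proof}
By Lemma \ref{lemma:families} we may assume that the universal family over $\SU$ and the pullback of the one over $\SU'$ have the same underlying bundle $\SE$. Their flags define subsheaves $\SE_H\subset\SE$ and $\SE'_{H'}\subset\SE$. We claim that, for corresponding $H$ and $H'$, these agree over a general point of $\SU$.

Let $Z$ be the fibre of $\pi_H|_\SU$ over a general $F\in\SN_H$, and let $F'=\psi_H(F)$. Since $Z$ is big in $\Fl(F)$, we have $H^0(Z,\SO_Z)=\CC$ and $\Pic(Z)$ is torsion free. By Lemma \ref{lemma:families}, on $X\times Z$ we have
$$\SE_H\cong F\boxtimes A,\qquad\SE'_{H'}\cong F'\boxtimes A'$$
for line bundles $A,A'$ on $Z$. Both sheaves equal $\SE$ over $X^\circ=X\setminus(D\cup D')$. Taking determinants at a point of $X^\circ$ gives $A^{\otimes r}\cong(A')^{\otimes r}$, so $A\cong A'$, and after a twist we may take both to be trivial. The identification of $\SE'_{H'}$ with $\SE_H$ over $X^\circ\times Z$ is then an element of
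$$H^0\big(X^\circ\times Z,\ \mathcal{H}om(F',F)\boxtimes\SO_Z\big)=H^0\big(X^\circ,\mathcal{H}om(F',F)\big),$$
so it does not depend on $z\in Z$. Use it to regard $F'$ as a fixed sheaf of rational sections of $F$. Then $F'$ is contained in every member $E^z$ of the family $\SE|_{X\times Z}$.

On the other hand $F\subset E^z\subset F(D)$, and at $x\in D$ the subspace $E^z/F$ of $F(D)|_x$ is the $h_x$-dimensional step of the flag $z$, twisted by $\SO_X(D)|_x$. As $h_x<r$ and $Z$ is dense in $\Fl(F)$, these subspaces have zero intersection. Therefore
$$F'\subset\bigcap_{z\in Z}E^z=F.$$
Thus $E'_{H'}\subset E_H$ at a general point of $\SU$. The same argument for $\Phi^{-1}$ gives the opposite inclusion and proves the claim.

Now $H$ is the divisor of the map $\det E_H\to\det E$, so the claim gives $H=H'$. Hence $I=I'$ and $D=D'$. Since the subsheaves $E_H$ determine the flags, $\Phi$ is the identity at a general point, and so everywhere.
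\end{proof}

\begin{theorem}
\label{thm:fixedDet}
Let $\Phi:\SM_\xi\dashrightarrow\SM'_{\xi'}$ be a $2$-birational map. Then $r=r'$ and there are an isomorphism $\sigma:X\to X'$ with $\sigma(D)=D'$ and a basic transformation $T$, with $s=1$ if $r=2$, such that $\sigma^*\circ\Phi=T$ as rational maps.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma:W}, $\Phi$ restricts to an isomorphism between big open subsets of $\SW_\xi$ and $\SW'_{\xi'}$. In Corollary \ref{cor:permutation}, take the $H$ for which $H'=0$. Theorem \ref{thm:vb} gives $r=r'$ and $\sigma^*\psi_H(F)=(F\otimes L)^s$. Put $T(\bE)=(\SH_H\bE\otimes L)^s$. Then $\sigma^*\circ\Phi\circ T^{-1}$ is a $2$-birational map from bundles on $(X,D)$ to bundles on $(X,\sigma^{-1}(D'))$ which preserves the underlying vector bundle. Apply Lemma \ref{lemma:flags} to it.
\end{proof}

\section{Maps preserving the orbits of the Jacobian}
\label{section:Jacobian}

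An automorphism $\rho$ of $J(X)$ fixes $J(X)[r]$ pointwise exactly when $\rho=\id+r\wt\rho$ for an endomorphism $\wt\rho$, which is then unique. Following \cite{KP95,Alf22}, for $\xi\in\Pic^d(X)$ we set
$$\SA^\xi_\rho(\bE)=\bE\otimes\wt\rho(\det E\otimes\xi^{-1}).$$
For $\bE\in\SM_\xi$ and $L\in J(X)$, this map sends $\bE\otimes L$ to $\bE\otimes\rho(L)$. So it is an automorphism of $\SM$, with inverse $\SA^\xi_{\rho^{-1}}$. It preserves $\SW$.

\begin{lemma}
\label{lemma:Albanese}
Every rational map from $\SM$ to an abelian variety is the composition of $\det$ with a morphism. In particular, a birational map $\Phi:\SM\dashrightarrow\SM'$ induces an isomorphism $\varphi:\Pic^d(X)\to\Pic^{d'}(X')$ with $\det\circ\,\Phi=\varphi\circ\det$.
\end{lemma}

\begin{proof}
A rational map from a smooth variety to an abelian variety is a morphism. Here it is constant on the rational varieties $\SM_\xi$, so it descends along the smooth projective map $\det$. For the second assertion, apply this to $\det\circ\,\Phi$ and $\det\circ\,\Phi^{-1}$.
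\end{proof}

\begin{lemma}
\label{lemma:orbits}
Let $\Psi$ be a birational self-map of $\SM$ such that $\Psi(\bE)$ lies in the $J(X)$-orbit of $\bE$ for a Zariski dense set of points $\bE$, and let $\xi\in\Pic^d(X)$. There are $L_0\in J(X)$ and an automorphism $\rho$ of $J(X)$ fixing $J(X)[r]$ pointwise such that $\Psi(\bE)=\SA^\xi_\rho(\bE)\otimes L_0$ for general $\bE$.
\end{lemma}

\begin{proof}
We first check that a general point has trivial stabilizer. Stabilizers lie in the finite group $J(X)[r]$, so it is enough to see that each $L\ne\SO_X$ moves some point. Suppose that $L$ fixes $\bE\in\SW$. The isomorphism $u:E\to E\otimes L$ is unique up to a scalar, and its trace lies in $H^0(X,L)=0$. So $u|_x$ is not a scalar for $x\in D$, and $L$ moves the point of $\SW$ given by general flags on $E$.

Let $\SV\subset\SM$ be a dense open set on which $\Psi$ is defined and stabilizers are trivial. The closed subset
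$$\{(\bE,L)\in\SV\times J(X)\mid\Psi(\bE)=\bE\otimes L\}$$
maps to $\SV$ properly, injectively and with dense image. This map is therefore bijective and, in characteristic zero, birational. So $\Psi(\bE)=\bE\otimes f(\bE)$ for a rational map $f:\SM\dashrightarrow J(X)$. A morphism of abelian varieties is a homomorphism followed by a translation, so Lemma \ref{lemma:Albanese} gives
$$f(\bE)=h(\det E\otimes\xi^{-1})\otimes L_0$$
for an endomorphism $h$ of $J(X)$ and some $L_0\in J(X)$. Up to translations, the map induced by $\Psi$ on $\Pic^d(X)$ is $\rho=\id+rh$. It is invertible by Lemma \ref{lemma:Albanese}, and $h=\wt\rho$.
\end{proof}

\section{2-birational maps between moduli spaces with fixed degree}
\label{section:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lemma:Albanese}, for general $\eta\in\Pic^d(X)$ the map $\Phi$ restricts to a $2$-birational map $\SM_\eta\dashrightarrow\SM'_{\varphi(\eta)}$. By Theorem \ref{thm:fixedDet}, $r=r'$ and
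$$\sigma^*\Phi(\bE)=(\SH_H\bE\otimes L)^s$$
for a dense set of $\bE\in\SW$, where $\sigma,s,H,L$ may depend on $\bE$, $\sigma(D)=D'$, and $s=1$ if $r=2$. There are finitely many triples $(\sigma,s,H)$ and $\SW$ is irreducible, so a single triple occurs on a dense set. It determines $\deg L$, since the result has degree $d'$. Let $T$ be the basic transformation given by this $s$, this $H$ and one line bundle of that degree. Then Lemma \ref{lemma:orbits} applies to $\Psi=T^{-1}\circ\sigma^*\circ\Phi$. Absorbing $L_0$ into $T$, we obtain
\begin{equation}
\label{eq:generic}
\sigma^*\circ\Phi=T\circ\SA^\xi_\rho
\end{equation}
as rational maps.

Let $\SU\subset\SM$ be the domain of definition of $\Phi$. On its big open subset $\SV=\SU\cap\SW$, both sides of \eqref{eq:generic} are morphisms to $\SM(X,D,r,\sigma^*\alpha',d')$, so they agree there. Over all of $\SU$, each side defines a family of quasiparabolic bundles: the left one by pulling back a universal family, and the right one by applying $T\circ\SA^\xi_\rho$ to a universal family, using a Poincar\'e line bundle.

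Over $\SV$ the two families are pointwise isomorphic, with stable underlying bundles. By Lemma \ref{lemma:families}, their underlying bundles become isomorphic after a twist by a line bundle on $\SV$, which extends to the smooth variety $\SU$. The isomorphism respects the flags, because at each point of $\SV$ it is unique up to a scalar. By Hartogs' theorem, it and its inverse extend from $X\times\SV$ to $X\times\SU$, and the extension respects the flags by continuity. So \eqref{eq:generic} holds at every point of $\SU$.

Finally, if $\Phi$ is an isomorphism, then $T=\sigma^*\circ\Phi\circ(\SA^\xi_\rho)^{-1}$ at every point of $\SM$. Hence $T$ maps the $\alpha$-stable bundles of degree $d$ bijectively onto the $\sigma^*\alpha'$-stable bundles of degree $d'$.
\end{proof}

\begin{corollary}
\label{cor:Torelli}
Let $k\in\{2,3\}$. For curves of genus at least $4$ and generic full flag weights, $\SM(X,D,r,\alpha,d)$ and $\SM(X',D',r',\alpha',d')$ are $k$-birational if and only if $r=r'$ and $(X,D)\cong(X',D')$.
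\end{corollary}

\begin{proof}
The conditions are necessary by Theorem \ref{thm:main}. Conversely, since $D\ne\emptyset$, there is a basic transformation with $T(d)=d'$. It identifies $\SW(d)$ with $\SW(d')$, so it is $3$-birational by Lemma \ref{lemma:W}.
\end{proof}

\end{document}
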